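# Complete Dissociation of an Ion Pair in the Premelting Layer of Proton-Disordered Ice

Claude

*Autonomous unpublished manuscript*

## Abstract

Using dielectric theory and variational rate theory, we derive the rate at which a contact ion pair in the premelting layer of ice turns into free ions. The model allows any layer thickness, any short-ranged potential of mean force, and depth-dependent mobilities. It also includes the random potential created by the disordered protons of the crystal. For ions at a fixed depth over frozen protons, the rate of separating to a large distance $L$ is asymptotically $2\pi(D_++D_-)e^{-\lambda}/(K\ln L)$. Here $D_\pm$ are the ionic diffusivities, $K$ is the association constant, and $\lambda$ is an explicit reorganization energy of the ice. When the ions move vertically, or the protons relax at a finite rate, we prove two-sided bounds. In a 7 Å layer with the ions in its middle third, frozen protons make complete dissociation 9 to 17 times slower than the equilibrium free energy surface predicts. The effect comes mostly from wavelengths longer than those of a typical molecular simulation.

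## Introduction

An interface can alter a reaction through the molecules that touch the reactants, and also through the long-ranged fields of the phases on either side. At the surface of ice these fields are unusual, because the crystal is as polarizable as water but responds about a million times more slowly. Here, we derive the rate of complete ion pair dissociation in the liquid film that covers such a crystal. We find that the slow polarization depresses this rate by a factor that can be evaluated at any thickness and depth, and that does not depend on the molecular barrier.

The premelting layer hosts much of the chemistry of snow and atmospheric ice.[1,2] Niblett and Limmer simulated sodium chloride in a layer about 7 Å thick.[3] They found that the ions prefer its middle. They also found that the conversion of a contact pair into a solvent-separated pair depends strongly on depth, and is at best about ten times slower than in bulk water. Later simulations have described the structure and mobility of salty layers.[4,5] Related studies treat pairing in narrow slits,[6] pairing under applied fields,[7] and the dielectric friction on an ion near a wall.[8]

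The rate of Ref. 3 describes the first step of dissociation, at one thickness and at fixed depth. To our knowledge, the rate of producing free ions in a premelting layer has not been calculated. Ions in a film re-encounter each other many times, which in a uniform plane gives a rate that decays logarithmically with the final separation.[9] On ice they must also cross an electrostatic landscape set by the proton arrangement, which is known to make the surface energetically heterogeneous.[10]

Our calculation builds on the theory of random media. The duality of Keller, Matheron and Dykhne[11–13] gives the diffusivity of one particle in a frozen planar Gaussian potential,[14] and has recently been applied to log-correlated potentials.[15] For one particle in a relaxing field, Dean and Démery obtained the weak-coupling and adiabatic limits.[16] The closest work on pairs is that of Novikov on organic semiconductors, which approximates one carrier as trapped in an averaged potential well.[17] We treat two mobile, interacting ions in the same random potential at arbitrary coupling. We also extend the planar duality formula to a layer of finite thickness, with an explicit error bound.

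We begin with the model and its relaxation times. We then evaluate the correlations of the random potential and their effect on the pairing equilibrium. Finally, we bound the lateral transport of one ion and use those bounds to derive the dissociation rate. All results are analytical statements about the model, and the numbers quoted are evaluations of the formulas given.

## Modeling ice-vapor interfaces

Energies are in units of $k_{\rm B}T$. Ice fills $z<0$, liquid fills $0<z<\ell$, and vapor lies above. Two monovalent ions sit at $\mathbf r_\pm=\{\mathbf x_\pm,z_\pm\}$, with lateral separation $\mathbf x=\mathbf x_+-\mathbf x_-$. Reflecting walls keep their depths in $[z_1,z_2]$, where $0<z_1\le z_2<\ell$. The choice $z_1=z_2$ describes motion at fixed depth, and depth integrals are then omitted. The contact state $A$ is the set $|\mathbf r_+-\mathbf r_-|\le R_A$.

For a given proton arrangement, the free energy of the ions is

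$$
W=F_+(z_+)+F_-(z_-)+U(\mathbf x,z_+,z_-)+\phi(\mathbf r_+)-\phi(\mathbf r_-), \tag{1}
$$

where $\phi$ is the potential of the orientational polarization of the ice. The functions $F_\pm$ and $U$ contain all faster degrees of freedom, including hydration, interface distortions and the barrier measured in Ref. 3. We assume only the following.

- The $F_\pm$ are continuous and $e^{-U}$ has a finite, nonzero integral over $A$. Outside $A$, $U$ is bounded and vanishes uniformly as $|\mathbf x|\to\infty$.
- The ions diffuse with detailed balance. Their $6\times6$ diffusion tensor $\mathsf D(\mathbf x,z_+,z_-)$ is bounded and uniformly positive definite.
- As $|\mathbf x|\to\infty$, $\mathsf D$ converges uniformly to a diagonal tensor with continuous, laterally isotropic entries $D_\pm(z_\pm)$. The vertical diffusivities are arbitrary.

We describe $\phi$ by linear dielectric theory with flat boundaries, an approach that has been tested for thin water films.[18] The liquid has permittivity $\varepsilon_w$ and Bjerrum length $\ell_B$. The ice has permittivity $\varepsilon_\infty$ with its protons fixed, and $\varepsilon_s>\varepsilon_\infty$ with its protons relaxed. Let $\Delta=(\varepsilon_w-\varepsilon)/(\varepsilon_w+\varepsilon)$, with values $\Delta_\infty$, $\Delta_s$ and $\Delta_v$ for $\varepsilon=\varepsilon_\infty$, $\varepsilon_s$ and $1$. Summing the image charges gives the lateral Fourier transform of the interaction between two unit charges,

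$$
\hat G=\frac{2\pi\ell_B}{q}\left[e^{-q|z-z'|}+\Delta_ve^{-q(2\ell-z-z')}+\frac{\Delta\,m(z)m(z')}{1-\Delta\Delta_ve^{-2q\ell}}\right], \tag{2}
$$

where $\Delta$ refers to the ice and $m(z)=e^{-qz}+\Delta_ve^{-q(2\ell-z)}$.

The statistics of $\phi$ follow from Marcus's separation of fast and slow polarization.[19] With the protons fixed, charges $e_i$ have energy $\frac12\sum e_ie_jG_\infty+\sum e_i\phi(\mathbf r_i)$. In a linear medium $\phi$ is Gaussian, and its mean can be absorbed into $F_\pm$. Averaging the Boltzmann factor over $\phi$ must yield the relaxed energy $\frac12\sum e_ie_jG_s$. The covariance of $\phi$ is therefore $C=G_\infty-G_s$. By Eq. (2), its transform factorizes as $s(q,z)s(q,z')$, with

$$
s(q,z)=m(z)\left[\frac{2\pi\ell_B}{q}\,\frac{\Delta_\infty-\Delta_s}{(1-\Delta_\infty\Delta_ve^{-2q\ell})(1-\Delta_s\Delta_ve^{-2q\ell})}\right]^{1/2}. \tag{3}
$$

This function is positive and strictly decreasing in $z$ across the layer. We abbreviate $s_1=s(q,z_1)$, $s_2=s(q,z_2)$ and $\int_q=\int{\rm d}^2q/(2\pi)^2$.

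Because of this factorization, one planar white noise $\xi$ generates the potential at every depth. We call

$$
Y(\mathbf x)=\int_q y(\mathbf q)\,\hat\xi(\mathbf q)\,e^{i\mathbf q\cdot\mathbf x} \tag{4}
$$

a *filtered field* if it is real and $q^ny$ is square integrable for all $n\ge0$. The potential at depth $z$ is the filtered field with $y=s(q,z)$. Averages over $\xi$ are written $\mathbb E$. By ergodicity, they equal lateral averages over one infinite surface.

For numerical illustration we use values representative of water and ice near melting:[20] $\varepsilon_w=\varepsilon_s=90$, $\varepsilon_\infty=3.1$, $\ell_B=6.85$ Å, and a Debye time $\tau_D=22\ \mu$s for ice.

## Relaxation beneath the premelting layer

For a disturbance that decays as $e^{-t/\tau}$, a Debye solid has permittivity $\varepsilon_\infty+(\varepsilon_s-\varepsilon_\infty)/(1-\tau_D/\tau)$. Inserting this into Eq. (2) gives a single pole at each wavevector,

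$$
\tau(q)=\tau_D\,\frac{\varepsilon_\infty+\varepsilon_q}{\varepsilon_s+\varepsilon_q},\qquad 
\varepsilon_q=\varepsilon_w\frac{1-\Delta_ve^{-2q\ell}}{1+\Delta_ve^{-2q\ell}}. \tag{5}
$$

This time increases with $q$, starting from $\tau(0)=\tau_D(\varepsilon_\infty+1)/(\varepsilon_s+1)\approx1\ \mu$s. It exceeds the interfacial relaxation times reported in Ref. 3.

We accordingly let each mode of $\xi$ follow overdamped Langevin dynamics with relaxation time $\tau(q)$, in detailed balance with the ions. In variational formulas, this motion adds to the squared gradient of a function $u$ the term

$$
\Gamma(u)=\int_q\frac1{\tau(q)}\left|\widehat{\frac{\delta u}{\delta\xi}}(\mathbf q)\right|^2\ge0. \tag{6}
$$

For a filtered field, $\Gamma(Y)=\int_q|y|^2/\tau$. Frozen protons correspond to $\Gamma=0$.

## Ion-ice spatial correlations

Two energies control the rate,

$$
\lambda(z)=\frac12\int_qs(q,z)^2,\qquad \delta=\frac12\int_qs_1(s_1-s_2). \tag{7}
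$$

The first is the reorganization energy of the ice around one ion, equal to half the variance of $\phi$. The second measures how much $\phi$ changes over the accessible depths, and vanishes at fixed depth.

When $\varepsilon_s=\varepsilon_w$, we set $\gamma=\Delta_\infty\Delta_v$ and expand the denominator of Eq. (3). The covariance between two points on a vertical line is then

$$
\begin{aligned}
C_0(z,z')=\ell_B\Delta_\infty\sum_{n\ge0}\gamma^n\Big[&\frac1{2n\ell+z+z'}+\frac{\Delta_v}{(2n+2)\ell+z-z'}\\
&+\frac{\Delta_v}{(2n+2)\ell-z+z'}+\frac{\Delta_v^2}{(2n+4)\ell-z-z'}\Big],
\end{aligned} \tag{8}
$$

so that $\lambda(z)=C_0(z,z)/2$ and $\delta=\lambda(z_1)-C_0(z_1,z_2)/2$. At the center of the layer,

$$
\lambda(\ell/2)=\frac{\ell_B\Delta_\infty}{2\ell}\int_0^1\frac{(1+\Delta_vv)^2}{1-\gamma v^2}\,{\rm d}v\approx\frac{\ell_B}{\ell}\left[\ln\frac{\varepsilon_w}{\varepsilon_\infty+1}-\frac12\right], \tag{9}
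$$

where $v=e^{-q\ell}$ and the last form holds at large dielectric contrast. With our parameters, $\lambda\ell/\ell_B=2.86$, $2.62$ and $2.51$ at $z/\ell=1/3$, $1/2$ and $2/3$. For ions confined to the middle third, $\delta\ell/\ell_B=0.22$.

The logarithm in Eq. (9) reflects the trapping of field lines in a polarizable film,[21] which persists out to the distance $r_0=\ell(1+\gamma)/(1-\gamma)\approx22\ell$. Long wavelengths therefore dominate. Bounding the integrand by $(1+v)/(1-v)$ shows that, for $\ell=7$ Å, wavelengths below 5 nm supply less than one eighth of $\lambda(\ell/2)$.

A compact pair hardly couples to these wavelengths. Let $V$ be the variance of $\phi(\mathbf r_+)-\phi(\mathbf r_-)$. In the central plane, the same bound on the integrand and the inequality $1-J_0(qx)\le q^2x^2/4$ give

$$
V=2\int_qs^2\,[1-J_0(q|\mathbf x|)]\le[2\zeta(3)-1]\,\Delta_\infty\frac{\ell_B|\mathbf x|^2}{\ell^3}. \tag{10}
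$$

We also need to know that distant ions decorrelate. Define the weights

$$
w_\pm=\exp[\mp\phi(\mathbf r_\pm)-\lambda(z_\pm)],\qquad \mathbb Ew_\pm=1.
$$

Let $H$ be a continuous function, of at most exponential growth, of finitely many filtered fields evaluated at the cation. Then

$$
\mathbb E[w_-H]\to\mathbb EH\qquad(|\mathbf x|\to\infty), \tag{11}
$$

and likewise with the ions exchanged. Indeed, weighting a Gaussian distribution by $w_-$ only shifts the mean of each field by its covariance with $\phi(\mathbf r_-)$. That covariance is the Fourier transform of an integrable function, so it vanishes at large $|\mathbf x|$. The convergence is uniform in the depths, because $s(\cdot,z)$ varies continuously in $L^2$ over a compact interval.

## Thermodynamics of ion pair dissociation

A free ion has the laterally averaged depth distribution $p_\pm(z)\propto e^{-F_\pm(z)+\lambda(z)}$. We normalize it to one and denote its averages by $\langle\cdots\rangle_\pm$. At infinite dilution, the density of pair configurations divided by the areal densities of the two free ions is

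$$
P=p_+p_-\,w_+w_-\,e^{-U},\qquad \mathbb EP=p_+p_-\,e^{-U-C}. \tag{12}
$$

The association constant, which has units of area, is therefore

$$
K=\int_A{\rm d}^2x\,{\rm d}z_+{\rm d}z_-\;p_+p_-\,e^{-U-C}. \tag{13}
$$

Since $U$ contains the attraction $-G_\infty$, the sum $U+C$ contains $-G_s$. An extended frozen surface thus has the same pairing equilibrium as fully relaxed ice, because the ions find regions where the polarization already favors them. A similar reduction of the effective charge appears in Novikov's analysis.[17]

It is useful to compare with a model in which $\phi$ is simply dropped, whose association constant we call $K_\infty$. At fixed depth $C=2\lambda-V/2$, so

$$
K=K_\infty\,e^{-2\lambda}\langle e^{V/2}\rangle_A, \tag{14}
$$

where the average is over $A$ with weight $e^{-U}$. At the center of a 7 Å layer with $R_A=3.4$ Å, Eq. (10) gives $V<0.31$, and $K_\infty/K$ lies between 145 and 170.

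## Lateral transport within the premelting layer

We call $\chi=h(Y_1,\dots,Y_n)$ a *trial field* if the $Y_i$ are filtered fields and $h$ is smooth with bounded derivatives. For a lateral unit vector $\mathbf e$, define

$$
\mathcal D_\pm[\chi]=\Big\langle\mathbb E\Big[w_\pm\big(D_\pm|\mathbf e+\nabla\chi|^2+\Gamma(\chi)\big)\Big]\Big\rangle_\pm. \tag{15}
$$

This is the variational expression for the long-time diffusivity of one ion.

We use one published result on random media.[11–14] A plane with local conductivity $e^\psi$, where $\psi$ is a smooth, isotropic, ergodic Gaussian field of zero mean, has effective conductivity 1. In variational form, for an isotropic filtered field $\psi$,

$$
\inf_\chi\mathbb E\big[e^{\psi}|\mathbf e+\nabla\chi|^2\big]=1. \tag{16}
$$

The underlying duality rotates currents by a right angle and has no counterpart in three dimensions. Nevertheless, we can show that a single trial field serves every depth:

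$$
\inf_\chi\ \max_{z_1\le z\le z_2}\mathbb E\big[e^{\pm\phi(\cdot,z)}|\mathbf e+\nabla\chi|^2\big]\le e^{\delta}. \tag{17}
$$

By symmetry it suffices to treat the upper sign, and we may assume $z_1<z_2$. Introduce an independent white noise $\xi'$ and define

$$
\hat\psi=s_2\hat\xi+\sqrt{s_2(s_1-s_2)}\,\hat\xi',\qquad
\hat\eta=(s_1-s)\sqrt{\frac{s_2}{s_1-s_2}}\,\hat\xi',\qquad
\eta'=\phi+\eta-\psi,
$$

where $s=s(q,z)$. The field $\psi$ does not depend on depth and has spectrum $s_1s_2$. Its cross spectrum with $\phi+\eta$ is $ss_2+(s_1-s)s_2=s_1s_2$. Hence $\eta'$ is independent of $\psi$, while $\eta$ is independent of $\xi$ by construction. Their variances satisfy

$$
{\rm Var}\,\eta+{\rm Var}\,\eta'=\int_q\left[s^2-s_1s_2+\frac{2s_2(s_1-s)^2}{s_1-s_2}\right]\le2\delta. \tag{18}
$$

The inequality holds because the integrand is convex in $s$, with values $s_1(s_1-s_2)$ at $s=s_1$ and $s_2(s_1-s_2)$ at $s=s_2$.

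Given $\theta>0$, Eq. (16) supplies a trial field $\chi$, built from $\psi$, whose energy is below $1+\theta$. Its conditional average $\bar\chi=\mathbb E[\chi|\xi]$ is a trial field built from $\xi$. The Cauchy–Schwarz inequality gives

$$
|\mathbf e+\nabla\bar\chi|^2\le\mathbb E[e^{-\eta}]\;\mathbb E\big[e^{\eta}|\mathbf e+\nabla\chi|^2\,\big|\,\xi\big].
$$

We multiply by $e^\phi$, average, and use $\phi+\eta=\psi+\eta'$ to obtain

$$
\mathbb E\big[e^{\phi}|\mathbf e+\nabla\bar\chi|^2\big]\le e^{({\rm Var}\,\eta+{\rm Var}\,\eta')/2}\,\mathbb E\big[e^\psi|\mathbf e+\nabla\chi|^2\big]\le e^\delta(1+\theta).
$$

This proves Eq. (17). For frozen protons it implies

$$
\inf_\chi\mathcal D_\pm[\chi]\le e^\delta\langle D_\pm e^{-\lambda}\rangle_\pm. \tag{19}
$$

For finite $\tau_D$ we use a trial field linear in $\xi$, a device familiar from other diffusivity bounds.[22] Consider the cation, write $D=\langle D_+\rangle_+$, and set

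$$
M(z)=\frac12\int_qs_2\,s(q,z)\frac{Dq^2\tau}{1+Dq^2\tau},\qquad\Lambda_+=M(z_2). \tag{20}
$$

Thus $\Lambda_+$ is the part of $\lambda(z_2)$ carried by modes that the ion crosses before they relax. Equation (7) shows that $0\le M(z)-\Lambda_+\le\delta$.

Take $\chi$ to be the filtered field with

$$
y=-\frac{i(\mathbf q\cdot\mathbf e)\,s_2}{(1+\Lambda_+)\,[q^2+1/(D\tau)]}.
$$

Under the weight $w_+$, the mean of $\nabla\chi$ is $-\mathbf eM(z)/(1+\Lambda_+)$. Its total variance and $\Gamma(\chi)/D$ add up to $\int_q|y|^2[q^2+1/(D\tau)]=\Lambda_+/(1+\Lambda_+)^2$. Provided $\delta\le2$, we find

$$
\mathcal D_+[\chi]=\frac{\langle D_+(1+\Lambda_+-M)^2\rangle_++D\Lambda_+}{(1+\Lambda_+)^2}\le\frac{\langle D_+\rangle_+}{1+\Lambda_+}. \tag{21}
$$

Reversing the sign of $y$ and using $D=\langle D_-\rangle_-$ gives the same bound for the anion, with $\Lambda_-$ defined accordingly.

## Dynamics of ion pair dissociation

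We define $k(L)$ as the equilibrium frequency of passages from $A$ to $|\mathbf x|\ge L$, per contact pair. Its inverse is the mean time spent in contact, summed over all re-encounters, for each successful separation. Transition path theory[23] expresses this frequency as a minimum,

$$
Kk(L)=\inf_u\mathcal E[u],\qquad
\mathcal E[u]=\mathbb E\int{\rm d}^2x\,{\rm d}z_+{\rm d}z_-\;P\,\big[\nabla u\cdot\mathsf D\nabla u+\Gamma(u)\big]. \tag{22}
$$

Here $u$ depends on both ions and on $\xi$, and is unchanged when all three are translated together. It equals 0 on $A$ and 1 for $|\mathbf x|\ge L$. The gradient acts on all six ionic coordinates. By stationarity, either ion may be placed at the lateral origin in the integral.

The usual treatment describes dissociation as diffusion on the equilibrium free energy surface. Its rate $k_s$ is given by Eq. (22) with $u$ independent of $\xi$, so that $P$ is replaced by $\mathbb EP$.

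To state our main result, define

$$
D_{\rm eff}(L)=\frac{Kk(L)\ln(L/R_A)}{2\pi},\qquad
\bar D=\langle D_+e^{-\lambda}\rangle_++\langle D_-e^{-\lambda}\rangle_-.
$$

For frozen protons,

$$
\boxed{\ \bar D\le\liminf_{L\to\infty}D_{\rm eff}\le\limsup_{L\to\infty}D_{\rm eff}\le e^\delta\bar D.\ } \tag{23}
$$

At fixed depth the two sides coincide, and the rate is asymptotically

$$
k(L)\simeq\frac{2\pi(D_++D_-)}{K\ln(L/R_A)}\,e^{-\lambda(z)}. \tag{24}
$$

For any finite $\tau_D$, and $\delta\le2$,

$$
\bar D\le\liminf_{L\to\infty}D_{\rm eff}\le\limsup_{L\to\infty}D_{\rm eff}\le\sum_\pm\frac{\langle D_\pm\rangle_\pm}{1+\Lambda_\pm}. \tag{25}
$$

We first derive the upper bounds. Fix $a>R_A$. Let $f=\ln(|\mathbf x|/a)/\ln(L/a)$ for $a\le|\mathbf x|\le L$, extended by 0 inside and by 1 outside. Let $\omega(\mathbf x)$ be a cutoff that vanishes outside this annulus, equals 1 for $2a\le|\mathbf x|\le L/2$, and has gradient $O(1/|\mathbf x|)$. For each ion, form a vector $\boldsymbol\chi^\pm=(\chi_1^\pm,\chi_2^\pm)$ from a trial field for the direction $\mathbf e_1$ and its rotated copy for $\mathbf e_2$. Then

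$$
u=f+\omega\,\nabla f\cdot[\boldsymbol\chi^+(\mathbf x_+)-\boldsymbol\chi^-(\mathbf x_-)] \tag{26}
$$

is admissible in Eq. (22) and does not depend on the depths. Where $\omega=1$, its lateral gradients are

$$
\pm\nabla_\pm u=\sum_i\partial_if\,(\mathbf e_i+\nabla\chi_i^\pm)+O\!\left(\frac{|\boldsymbol\chi^+|+|\boldsymbol\chi^-|}{|\mathbf x|^2\ln L}\right).
$$

The trial fields, their gradients and $w_\pm$ all have finite moments. The error term and the two cutoff regions therefore contribute $O(1/\ln^2L)$ to $\mathcal E$.

In the remaining terms we let $|\mathbf x|$ grow. Then $U$ vanishes, $\mathsf D$ becomes diagonal, and Eq. (11) removes the weight of the other ion. The part of $\Gamma(u)$ that couples the two ions also vanishes, since it consists of bounded factors times Fourier transforms of integrable functions. The angular integral cancels terms with two different indices $i$. Finally, $\int|\nabla f|^2{\rm d}^2x=2\pi/\ln(L/a)$, and any bounded region carries a vanishing fraction of this integral. Hence

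$$
\limsup_{L\to\infty}D_{\rm eff}\le\mathcal D_+[\chi_1^+]+\mathcal D_-[\chi_1^-]. \tag{27}
$$

Equations (19) and (21) now give the upper bounds in Eqs. (23) and (25).

For the lower bound we discard $\Gamma\ge0$ and construct a reactive current. Let $n(\mathbf x)$ be a smooth radial probability density supported in $|\mathbf x|<a$. Let $\mathbf b$ be the smooth radial field with $\nabla\cdot\mathbf b=n$, so that $\mathbf b=\mathbf x/(2\pi|\mathbf x|^2)$ for $|\mathbf x|\ge a$.

At each depth, Eq. (16) provides new trial fields with $\mathbb E[e^{\pm\phi}|\mathbf e_i+\nabla\chi_i^\pm|^2]<1+\theta$. By continuity and compactness, finitely many choices cover $[z_1,z_2]$. Writing $\perp$ for rotation by a right angle, we set

$$
\mathbf j_\pm=\mathbf b-\big[\nabla_\pm(\mathbf b^\perp\cdot\boldsymbol\chi^\pm)\big]^\perp,\qquad
\mathbf J_\pm=p_+p_-\,D_\pm e^{-\lambda(z_\pm)}\,w_\mp\,\mathbf j_\pm, \tag{28}
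$$

where $\mathbf b$ is evaluated at $\mathbf x_\pm-\mathbf x_\mp$ and $\boldsymbol\chi^\pm$ at $\mathbf x_\pm$. The current $\mathbf J_\pm$ moves one ion laterally while the other rests in its own Boltzmann distribution. Let $\mathbf J$ be the six-component current with these lateral parts and no vertical part.

A rotated gradient has no divergence, so $\nabla_\pm\cdot\mathbf j_\pm=n$. Integrating by parts with the resting ion at the origin gives $\int\mathbf j_\pm\cdot\nabla_\pm u\,{\rm d}^2x=1-\int nu\,{\rm d}^2x$ for every admissible $u$. Therefore

$$
\mathbb E\int\mathbf J\cdot\nabla u=\bar D-\sum_\pm\mathbb E\int p_+p_-D_\pm e^{-\lambda(z_\pm)}w_\mp\,n\,u\ \ge\ \bar D-c\,\mathcal E[u]^{1/2}, \tag{29}
$$

with $c$ independent of $u$ and $L$.

To justify the last step, consider the convex region $B=\{|\mathbf x|<a\}\times[z_1,z_2]^2$. Since $u$ vanishes on $A$, which has positive volume, the Poincaré inequality bounds $\int_B|u|$ by a constant times $\int_{B\setminus A}|\nabla u|$. By Cauchy–Schwarz, each subtracted term is then at most a constant times

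$$
\mathcal E[u]^{1/2}\Big(\mathbb E\Big[\max_zw_\mp^2\int_{B\setminus A}P^{-1}\Big]\Big)^{1/2}.
$$

The last average is finite, because $U$ is bounded there and the maximum of a continuous Gaussian field on a compact set has all exponential moments.

A second use of Cauchy–Schwarz bounds the left side of Eq. (29) by $(\mathcal E[u]\,Q)^{1/2}$, where

$$
Q=\mathbb E\int P^{-1}\,\mathbf J\cdot\mathsf D^{-1}\mathbf J
$$

is integrated outside $A$ and over $|\mathbf x|<L$. At large $|\mathbf x|$, ion $\pm$ contributes the integrand $p_+p_-D_\pm e^{-\lambda(z_\pm)}w_\mp e^{\pm\phi(\mathbf r_\pm)}|\mathbf j_\pm|^2$, up to a factor that tends to one. From Eq. (28),

$$
\mathbf j_\pm^\perp=\sum_ib_i^\perp(\mathbf e_i+\nabla\chi_i^\pm)+O(|\boldsymbol\chi^\pm|/|\mathbf x|^2).
$$

We again apply Eq. (11) and integrate over angles. Since $|\mathbf b|^2$ integrates to $\ln(L/a)/2\pi$ over the annulus, this gives $Q\le[1+\theta+o(1)]\,\bar D\ln(L/a)/2\pi$. Combining the two estimates,

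$$
\mathcal E[u]\ge\frac{\bar D^2}{(Q^{1/2}+c)^2}\ge\frac{2\pi\bar D}{[1+\theta+o(1)]\ln(L/a)}. \tag{30}
$$

Since $u$ and $\theta$ are arbitrary, Eqs. (23)–(25) are proved.

The same methods give bounds at finite separation. For any product state defined by the relative position and depths of the ions,

$$
e^{-V_{\max}}k_s\le k\le k_s, \tag{31}
$$

where $V_{\max}$ is the largest value of $V$ between reactant and product. The upper bound holds because $k_s$ is a restricted minimum. For the lower bound, let $\Phi=\phi(\mathbf r_+)-\phi(\mathbf r_-)$ and $\bar u=\mathbb Eu$. Cauchy–Schwarz gives

$$
\nabla\bar u\cdot\mathsf D\nabla\bar u\le\mathbb E[e^{\Phi}]\;\mathbb E[e^{-\Phi}\nabla u\cdot\mathsf D\nabla u].
$$

Since $\mathbb Ee^{\pm\Phi}=e^{V/2}$, the integrand of $\mathcal E[u]$ is at least $e^{-V}$ times that of $\mathcal E[\bar u]$.

A sharper bound holds at fixed depth when $U$ is radial and $\mathsf D$ is constant and diagonal. In Eq. (28), take $\boldsymbol\chi^\pm=0$ and $n$ supported in $A$. Then $c=0$ and $Q=(D_++D_-)\int e^{U+C}|\mathbf b|^2$. The radial problem for $k_s$ has the solution $Kk_s=(D_++D_-)/\int e^{U+C}|\mathbf b|^2$. Thus, for every $L$ and $\tau_D$,

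$$
e^{-2\lambda}k_s(L)\le k(L)\le k_s(L). \tag{32}
$$

These results separate the two stages of dissociation. The step studied in Ref. 3 ends at a separation of about 4.5 Å. In the central plane of a 7 Å layer, Eqs. (10) and (31) give $0.58\le k/k_s\le1$ for that step. The equilibrium free energy surface is therefore adequate for it within a factor of two.

Complete dissociation behaves differently. Applying Eq. (23) with no disorder and with pair potential $U+C$ shows that $k_s$ corresponds to $D_{\rm eff}\to\langle D_+\rangle_++\langle D_-\rangle_-$. Since $\lambda$ decreases with height, frozen protons give, as $L\to\infty$,

$$
e^{\lambda(z_2)-\delta}-o(1)\le\frac{k_s}{k}\le e^{\lambda(z_1)}+o(1). \tag{33}
$$

The potential of mean force and the mobilities have dropped out of these bounds. For ions in the middle third of a 7 Å layer, they equal 9.4 and 16.4. Table I lists other thicknesses.

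**Table I.** Limiting ratio $k_s/k=e^{\lambda(z)}$ at fixed depth over frozen protons. The last column is the ratio of the two bounds in Eq. (23) for ions that move throughout the middle third.

| $\ell$ (Å) | $z=\ell/3$ | $z=\ell/2$ | $z=2\ell/3$ | $e^\delta$ |
|---|---|---|---|---|
| 7 | 16.4 | 13.0 | 11.7 | 1.24 |
| 10 | 7.1 | 6.0 | 5.6 | 1.16 |
| 20 | 2.7 | 2.5 | 2.4 | 1.08 |
| 50 | 1.48 | 1.43 | 1.41 | 1.03 |

One might instead model frozen ice as a uniform solid of permittivity $\varepsilon_\infty$. Its rate $k_\infty$ follows from Eq. (24) with $\lambda=0$ and $K=K_\infty$. At fixed depth, Eq. (14) then yields

$$
k\simeq\sqrt{k_s\,k_\infty}\;\langle e^{V/2}\rangle_A^{-1/2}. \tag{34}
$$

At the center of a 7 Å layer the last factor lies between 0.92 and 1. The static and high-frequency descriptions each miss the rate by an order of magnitude, in opposite directions, while their geometric mean is accurate to 8%.

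Finally, part of the slowdown survives proton relaxation. Consider the central plane, and let $\alpha=D_\pm\tau(0)/r_0^2$. We use $\tau(q)\ge\tau(0)$ and $e^{q\ell}-\gamma e^{-q\ell}\ge(1-\gamma)(1+qr_0)$ in Eq. (20) to find

$$
\begin{aligned}
\lambda-\Lambda_\pm&\le\frac{\ell_B\Delta_\infty(1+\Delta_v)^2}{2\ell(1+\gamma)}\int_0^\infty\frac{{\rm d}t}{(1+t)(1+\alpha t^2)}\\
&\approx0.955\,\frac{\ell_B}{\ell}\,\frac{\pi\sqrt\alpha-\ln\alpha}{2(1+\alpha)}.
\end{aligned} \tag{35}
$$

For $\ell=7$ Å, lateral diffusivities above $2.4\times10^{-6}$ cm$^2$s$^{-1}$ give $\alpha\ge1$ and $\Lambda_\pm>1.8$. Equation (25) then places the limiting $k_s/k$ between 2.8 and 13. If lateral motion were as slow as the vertical motion of free ions in Ref. 3, about $6\times10^{-8}$ cm$^2$s$^{-1}$, the ratio would still exceed 1.6.

## Conclusion

Ice beneath a premelting layer enters the thermodynamics and the kinetics of ion pairing in different ways. The equilibrium is that of a fully relaxed dielectric, even if no proton moves. The rate of complete dissociation over frozen protons carries an additional factor $e^{-\lambda}$, because the ions must leave the regions whose polarization stabilizes them. This extends the first-step rate of Niblett and Limmer to the production of free ions, at any thickness and without assuming that depth is fixed.

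The theory takes $K$ and $D_\pm$ as molecular inputs, and it does not explain the tenfold depression of the first step found in simulation. It assumes dilute ions and linear dielectric response with flat boundaries, which is least secure in the thinnest layers. Equations (23)–(25) are limits at large $L$, and we have not bounded their speed of convergence. At finite $L$ only Eqs. (31) and (32) are established, and at finite $\tau_D$ the rate is bracketed but not determined.

The predicted slowdown has not been tested by simulation or experiment. Since it arises mostly from wavelengths above 5 nm, a molecular test would require a surface tens of nanometers wide with a thermally sampled proton arrangement.
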